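\documentclass[11pt]{article}
\usepackage{times,a4wide,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{mainagain}{Theorem \ref{thm:main}}
\newcommand{\CSP}{\#\mathrm{CSP}^{\geq0}_{\leq2}}
\newcommand{\SAT}{\mathsf{\#SAT}}
\newcommand{\BIS}{\mathsf{\#BIS}}
\newcommand{\PM}{\mathsf{\#PM}}
\newcommand{\NEQ}{\mathrm{NEQ}}
\newcommand{\EQ}{\mathrm{EQ}}
\newcommand{\OR}{\mathrm{OR}}
\newcommand{\NAND}{\mathrm{NAND}}
\newcommand{\Neqconj}{\text{NEQ-conj}}
\newcommand{\Imconj}{\text{IM-conj}}
\newcommand{\APred}{\leq_{AP}}
\newcommand{\APeq}{=_{AP}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\sd}{\mathbin{\triangle}}

\begin{document}
\title{Degree two approximate Boolean \#CSPs and strong delta matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}
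\maketitle

\begin{abstract}
We study the approximation of Boolean \#CSPs in which every variable carries weights and occurs at most twice. McQuillan classified these problems except for languages of delta matroids. For those he gave a reduction from counting perfect matchings, a problem that is now known to have an FPRAS. We show that languages of delta matroids include both hard and tractable cases. If one of the delta matroids fails the strong exchange axiom, the problem is AP-equivalent to $\SAT$. There is an FPRAS if each constraint either satisfies this axiom and has arity at most four, or confines the number of ones to an interval. This gives a complete trichotomy for languages of arity at most four. It also gives an FPRAS for counting subgraphs of an arbitrary graph with prescribed degree intervals.
\end{abstract}

\section{Introduction}

Many counting problems ask for the number of sets of edges of a graph that obey a local rule at each vertex. With a Boolean variable for each edge and a constraint for each vertex, such a problem becomes a counting constraint satisfaction problem (\#CSP) in which no variable is used more than twice. For example, at vertices with three incident edges we might forbid choosing all three edges, or we might forbid choosing exactly one. Under either rule a solution of maximum weight can be found in polynomial time. We will see that the total weight of the solutions can be approximated efficiently under the first rule, and is NP-hard to approximate under the second.

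Both rules are delta matroids, and delta matroids are the case that McQuillan's classification of these problems \cite{mcq12} leaves unresolved. We show that a stronger exchange axiom separates the two rules. The hardness proof uses a first-order phase transition to imitate a variable of degree three. The algorithm is a Markov chain on degree sequences whose steps call an approximation scheme for perfect matchings.

\subsection{Variable weights and degree bounds}

Let $\Gamma$ be a finite set of Boolean relations. An instance of $\CSP(\Gamma)$ has variables $v$, each with non-negative rational weights $w_v(0),w_v(1)$ written in binary, and a list of constraints from $\Gamma$. Every variable occurs once or twice in the list. The value of the instance is the sum of $\prod_v w_v(x_v)$ over all satisfying assignments $x$.

\subsection{Main result}

We write $\SAT$, $\BIS$ and $\PM$ for the problems of counting satisfying assignments of a CNF formula, independent sets of a bipartite graph, and perfect matchings of a graph. NEQ-conj consists of the conjunctions of equalities, disequalities and constants. IM-conj consists of the conjunctions of implications and constants. A relation is \emph{basically binary} if it is a Cartesian product of relations of arity at most two.

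Let $x^U$ denote $x$ with the coordinates in $U$ complemented, and let $x\sd y$ be the set of coordinates where $x$ and $y$ differ. A relation $R$ is a \emph{delta matroid} if for all $x,y\in R$ and $i\in x\sd y$ there is $j\in x\sd y$, possibly equal to $i$, with $x^{\{i,j\}}\in R$. It is a \emph{strong} delta matroid if $j$ can always be chosen so that $y^{\{i,j\}}\in R$ as well. Writing $|x|$ for the number of ones in $x$, the relation
\[ Q=\{x\in\{0,1\}^3 : |x|\neq1\} \]
is a delta matroid. It is not strong, as $x=000$ and $y=111$ show.

Our starting points are the following two results.

\begin{theoremA}[{McQuillan \cite[Theorem 1]{mcq12}}]
If $\Gamma\subseteq\Neqconj$, or all relations in $\Gamma$ are basically binary, then $\CSP(\Gamma)$ has an FPRAS. Suppose neither holds. Then $\CSP(\Gamma)\APeq\BIS$ when $\Gamma\subseteq\Imconj$. When $\Gamma\not\subseteq\Imconj$ we have $\PM\APred\CSP(\Gamma)$, and $\CSP(\Gamma)\APeq\SAT$ if in addition some relation in $\Gamma$ is not a delta matroid.
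\end{theoremA}

\begin{theoremB}[{OpenAI \cite[Theorem 1.1]{oai-pm}; see also \cite{liumeng}}]
There is an FPRAS for $\PM$ on arbitrary simple graphs.
\end{theoremB}

By Theorem B, the reduction from $\PM$ in Theorem A is no longer evidence of hardness. So Theorem A now says nothing about a set of delta matroids outside its two tractable classes.

An \emph{interval relation} has the form $\{x\in\{0,1\}^k: a\leq|x|\leq b\}$. A \emph{flip} of a relation $R$ is a relation $R^U=\{x^U:x\in R\}$. Call a relation \emph{tame} if it is a Cartesian product in which each factor is a strong delta matroid of arity at most four, or a flip of an interval relation of any arity. Every basically binary relation is tame. Our main theorem enlarges both the tractable class and the $\SAT$-equivalent class of Theorem A.

\begin{theorem}\label{thm:main}
Let $\Gamma$ be a finite set of relations. There is an FPRAS for $\CSP(\Gamma)$ if $\Gamma\subseteq\Neqconj$ or if all relations in $\Gamma$ are tame. Suppose neither holds.
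\begin{itemize}
\item If $\Gamma\subseteq\Imconj$, then $\CSP(\Gamma)\APeq\BIS$.
\item If $\Gamma\not\subseteq\Imconj$ and some relation in $\Gamma$ is not a strong delta matroid, then $\CSP(\Gamma)\APeq\SAT$.
\end{itemize}
\end{theorem}

The hardness statement holds at every arity. The theorem is not a classification of all languages: it leaves open sets of strong delta matroids that contain a relation that is not tame. Such a relation has arity at least five. We return to these cases in Section \ref{sec:rest}.

\subsection{Other results}

A relation is \emph{symmetric} if it has the form $\{x\in\{0,1\}^k:|x|\in S\}$. Call it \emph{exceptional} if $S=\{a,a+2,\dots,b\}$ has at least three elements but is not a whole parity class of $\{0,\dots,k\}$. Exceptional relations have arity at least six.

\begin{theorem}\label{thm:tri}
Suppose that each relation in the finite set $\Gamma$ has arity at most four, or is symmetric and not exceptional. If $\Gamma\subseteq\Neqconj$, or all relations in $\Gamma$ are strong delta matroids, then $\CSP(\Gamma)$ has an FPRAS. Otherwise it is AP-equivalent to $\BIS$ if $\Gamma\subseteq\Imconj$, and to $\SAT$ if not.
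\end{theorem}

The algorithm also handles weighted constraints of unbounded arity. A non-negative sequence $f$ is \emph{log-concave} if its support is an interval and $f(k)^2\geq f(k-1)f(k+1)$ for all $k$.

\begin{theorem}\label{thm:lc}
There is an FPRAS for
\[ \sum_{A\subseteq E}\ \prod_{e\in A}\lambda_e\prod_{v\in V}f_v(\deg_A(v)), \]
where the input is a graph $(V,E)$, non-negative rationals $\lambda_e$, and log-concave rational sequences $f_v$. In particular there is an FPRAS for counting the subgraphs of a given graph in which each degree lies in a given interval.
\end{theorem}

\subsection{Related work}

Theorem B gives an FPRAS for any constraints that can be expressed by gadgets for perfect matchings. Such gadgets were constructed for windable functions of arity three by McQuillan \cite{mcq13}, and for a family of parity-preserving functions of arity four by Cai and Liu \cite{cailiu}. Gadgets cannot prove Theorems \ref{thm:main} and \ref{thm:lc}. Every function expressed by one is windable \cite{mcq13}, and ``at most eight ones'' is not windable at large arity \cite{hlz}. The new FPRASes for common bases of two matroids \cite{oai-cb,chenliu} concern a bipartite setting, in which every variable joins two fixed sides.

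For log-concave sequences with $f_v(0)>0$, Chen and Gu \cite{chengu} gave a rapidly mixing sampler when the degrees and weights are bounded. Later results under the assumption $f_v(0)>0$, including a degree-independent spectral independence bound of Chen, Chen and Zhang, are described in \cite[Section 5.2]{shaoshi}. That assumption excludes lower bounds on the degrees. Amanatidis and Kleer \cite{ak} allow both upper and lower bounds, for near-regular intervals in the complete graph.

Our algorithm builds on several known ideas. Lemma \ref{lem:couple} is the coupling of Chen and Gu, with degrees tracked in place of edges. Lemma \ref{lem:vartame} uses the pairing idea behind winding \cite{mcq13}. Lemma \ref{lem:gap} is a local-to-global argument of the kind in \cite{alevlau,alo}. Alimohammadi, Anari, Shiragur and Vuong \cite{aasv} sampled planar matchings by a walk on sets of unmatched vertices, using a counting algorithm at each step, and our chain follows that pattern.

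The decision problem for even delta matroids is in P, by Kazda, Kolmogorov and Rol\'inek \cite{kkr}. Shao and \v{Z}ivn\'y \cite{shaozivny} solved a weighted optimisation problem that includes the language $\{Q\}$, so our hardness result does not come from optimisation. The idea of tuning a dense gadget to a first-order phase transition is due to Goldberg and Jerrum \cite{gj}, who used it for the Potts model. We know of no earlier proof that a set of delta matroid relations gives a $\SAT$-equivalent problem in this setting.

\section{Definitions}

We identify a relation with its indicator function, and write $\bar x$ for the complement of $x$. A \emph{complementary pair} of $R$ is a set $\{x,\bar x\}\subseteq R$.

\subsection{Relations}

We use $\EQ=\{00,11\}$, $\NEQ=\{01,10\}$, $\OR=\{01,10,11\}$, $\NAND=\{00,01,10\}$ and
\[ J=\{x\in\{0,1\}^3: x_1=x_2+x_3\}. \]
A \emph{pinning} of $R$ is obtained by fixing the values of some coordinates and then deleting those coordinates. A relation is \emph{even} if $|x|$ has the same parity for all its elements. Delta matroids, strong delta matroids and even relations are each closed under pinnings and flips. The \emph{lift} of $R$ is $\widehat R=\{(x,|x|\bmod2):x\in R\}$.

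\begin{lemma}[Wenzel \cite{wenzel}; Geelen and Murota, see \cite{murota} and {\cite[Theorem 2.27]{dingkim}}]\label{lem:lift}
Every even delta matroid is strong. A relation is a strong delta matroid if and only if its lift is an even delta matroid.
\end{lemma}

\subsection{Gadgets}

A \emph{gadget} is an instance with some distinguished \emph{external} variables, each occurring once. It defines a function of the external variables, by summing over the other variables. A gadget can be substituted for a constraint without breaking the degree bound; the weights of its external variables are multiplied into the existing weights. Pinnings are defined by gadgets, using the weights $(1,0)$ and $(0,1)$. If $\NEQ$ is available then so are all flips.

\subsection{Networks}

A \emph{network} is a multigraph, possibly with loops, with the following data. Each edge $e$ has a Boolean variable $x_e$ and weights $w_e(0),w_e(1)\geq0$. Each half-edge $h$ of $e$ has a literal $x_h$, which is either $x_e$ or $1-x_e$. Let $d_v(x)$ be the sum of the literals at the vertex $v$. There are two kinds of vertex.
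\begin{itemize}
\item A \emph{counting vertex} has a log-concave sequence $f_v$ and contributes the factor $f_v(d_v(x))$. It is \emph{exact} if $f_v$ is the indicator of a single integer.
\item A \emph{relation vertex} has a relation $R_v$ and contributes the indicator that its literals satisfy $R_v$.
\end{itemize}
The weight of $x$ is the product of these factors and the $w_e(x_e)$. The value $Z$ is the total weight. When $Z>0$, probabilities refer to the distribution proportional to weight. A network is \emph{tame} if every $R_v$ is a strong delta matroid of arity at most four.

To \emph{$\eta$-subdivide} an edge $e$, for $0\leq\eta\leq1$, replace it by two edges $e',e''$ meeting at a new counting vertex. This vertex has literals $x_{e'}$ and $1-x_{e''}$ and sequence $(\eta,1,\eta)$. The outer half-edges keep their signs, $e'$ gets the weights of $e$, and $e''$ gets the weights $(1,1)$. For $\eta=0$ this forces $x_{e'}=x_{e''}$ and so changes nothing.

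\subsection{Approximation complexity}

An FPRAS for $Z$ runs in time polynomial in the input size and $1/\epsilon$, and with probability at least $3/4$ returns a number in $[e^{-\epsilon}Z,e^{\epsilon}Z]$. Taking medians reduces the failure probability to $\delta$ with $O(\log(1/\delta))$ repetitions. We use the AP-reductions $\APred$ and the equivalence $\APeq$ of \cite{dggj}. That paper shows that every problem in \#P AP-reduces to $\SAT$, that counting independent sets in general graphs is AP-equivalent to $\SAT$, and that $\SAT$ has no FPRAS unless $\mathrm{NP}=\mathrm{RP}$. Clearing denominators gives $\CSP(\Gamma)\APred\SAT$ for every $\Gamma$.

\section{Reductions}

We will twice replace a zero by a very small number.

\begin{lemma}\label{lem:perturb}
Let $Z(\eta)=\sum_x c_x\eta^{k_x}$ have at most $2^L$ terms, where the $k_x$ are non-negative integers and each $c_x$ is zero or lies in $[2^{-L},2^L]$. Let $0<\epsilon\leq1$ and $\eta=2^{-3L}\epsilon/8$. An $e^{\pm\epsilon/2}$-approximation to $Z(\eta)$ yields an $e^{\pm\epsilon}$-approximation to $Z(0)$.
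\end{lemma}
\begin{proof}
We have $0\leq Z(\eta)-Z(0)\leq2^{-L}\epsilon/8$, and $Z(0)$ is either zero or at least $2^{-L}$. Return zero if the estimate is below $2^{-L-1}$, and return the estimate otherwise.
\end{proof}

The next lemma is a form of the $h$-maximisation lemma of \cite{mcq12}.

\begin{lemma}\label{lem:face}
Let $R\in\Gamma$, and let $h(x)=h_0+\sum_ih_ix_i$ have integer coefficients and be non-negative on $R$. Put $R_h=\{x\in R:h(x)=0\}$. Then $\CSP(\Gamma\cup\{R_h\})\APred\CSP(\Gamma)$.
\end{lemma}
\begin{proof}
Replace each constraint $R_h(x)$ by $R(x)\eta^{h(x)}$. The factors $\eta^{h_ix_i}$ can be absorbed into variable weights, and $\eta^{h_0}$ is a known constant. Apply Lemma \ref{lem:perturb}, with $L$ polynomial in the input size.
\end{proof}

\begin{lemma}\label{lem:exact}
There is an FPRAS for the value of a network that has positive rational edge weights and only exact vertices.
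\end{lemma}
\begin{proof}
We use Tutte's gadget \cite{tutte}. Suppose a vertex has $m$ half-edges and requires $k$ true literals. Replace it by a complete bipartite graph between $m$ \emph{ports}, one for each half-edge, and $m-k$ new vertices. A true literal will correspond to a port that is matched outside this graph. Each valid choice of such ports extends inside it in $(m-k)!$ ways.

By complementing variables and scaling, assume that each edge $e$ has weights $(1,\lambda)$ and has a half-edge $h$ with literal $x_e$. Let $h'$ be its other half-edge. If $x_{h'}=x_e$, join the two ports by an edge of weight $\lambda$. Otherwise add a new vertex, joined to $h$ with weight $\lambda$ and to $h'$ with weight $1$. The total weight of perfect matchings is now $Z$ times a known constant.

The weights are removed in the standard way. All perfect matchings have the same size, so we can scale the weights to be integers. For an edge $uv$ of weight $\lambda$, take a directed acyclic graph with $O(1+\log\lambda)$ nodes and exactly $\lambda$ paths from its source to its sink. Replace each internal node $a$ by an edge $a^-a^+$, and each arc $ab$ by an edge $a^+b^-$, using $u$ for the source and $v$ for the sink. Among matchings covering all the new vertices, one covers neither $u$ nor $v$, exactly $\lambda$ cover both, and there are no others. Now apply Theorem B.
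\end{proof}

\section{Minimal pinnings}

Among delta matroids there is just one obstruction to being strong. Closely related local characterisations appear in \cite{cdfs}; we include a short proof of the form we need.

\begin{lemma}\label{lem:Q}
A delta matroid $R$ is strong if and only if no pinning of $R$ is a flip of $Q$.
\end{lemma}
\begin{proof}
Necessity holds because $Q$ is not strong. Suppose that no pinning is a flip of $Q$. We claim:
\begin{equation}\label{eq:odd}
\text{if $x,y\in R$ and $|x\sd y|$ is odd, then $x^{\{j\}}\in R$ for some $j\in x\sd y$.}
\end{equation}
Take a counterexample with $k=|x\sd y|$ minimal. After pinning and flipping, $x$ is all zeros, $y$ is all ones, $k\geq3$, and $R$ has no element with exactly one $1$. The exchange axiom gives $x'\in R$ with $|x'|=2$. If $k\geq5$, then \eqref{eq:odd} for $x'$ and $y$ gives $x''\in R$ with $|x''|=3$, and $x,x''$ is a smaller counterexample. So $k=3$. Now apply the exchange axiom to $y$, $x$ and any $i$. It cannot give $j\neq i$, so $y^{\{i\}}\in R$. Thus $R=Q$, a contradiction.

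By Lemma \ref{lem:lift} it remains to check the exchange axiom for $\widehat R$. Take the lifts of $x,y\in R$ and a coordinate $i$ where they differ. If $i$ is the parity coordinate, use \eqref{eq:odd}. Otherwise the exchange axiom for $R$ gives $j$, and we are done if $j\neq i$. So suppose $x^{\{i\}}\in R$. If $|x\sd y|$ is odd, exchange $i$ with the parity coordinate. If it is even, apply \eqref{eq:odd} to $x^{\{i\}}$ and $y$ to obtain a suitable $j\neq i$.
\end{proof}

\begin{lemma}\label{lem:four}
An even delta matroid of arity four cannot have exactly one complementary pair. Every non-empty even delta matroid of arity at most four is defined by a gadget of exact vertices with edge weights $(1,1)$.
\end{lemma}
\begin{proof}
Let $R$ have arity four and $r$ complementary pairs. If $x,\bar x\in R$, strong exchange gives a complementary pair containing some $x^{\{i,j\}}$, and $i\neq j$ because $R$ is even. So $r\neq1$.

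For the second statement we may pad $R$ to arity four with coordinates fixed to zero. We may also flip $R$, by changing literals. A parity class of $\{0,1\}^4$ consists of four complementary pairs, so there are three cases.

Suppose $r\in\{0,2\}$. Flip so that $0000\in R$, and so that $1111\in R$ if $r=2$. Let $H$ be the graph on $\{1,2,3,4\}$ whose edges are the elements of $R$ with two ones. It has one perfect matching if $r=2$, and none if $r=0$. Hence $R(x)$ is the number of matchings of $H$ that cover exactly $\{i:x_i=1\}$. This is defined by the exact constraints $(1-x_i)+\sum_{e\ni i}y_e=1$, with a variable $y_e$ for each edge of $H$.

Suppose $r=3$. Flip so that the incomplete pair is $\{0000,1111\}$ and $1111\notin R$. Then $R$ is $\{|x|=2\}$ or $\{|x|\in\{0,2\}\}$. The first is an exact vertex. The second is the exact vertex $|x|+y+y=2$, which has a loop $y$.

Suppose $r=4$. Up to a flip, $R$ says that $|x|$ is even. This is defined by joining two copies of the ternary relation $\{|x|\in\{0,2\}\}$ along an edge, and each copy is again an exact vertex with a loop.
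\end{proof}

\section{Main theorem}

\begin{mainagain}
Let $\Gamma$ be a finite set of relations. There is an FPRAS for $\CSP(\Gamma)$ if $\Gamma\subseteq\Neqconj$ or if all relations in $\Gamma$ are tame. Suppose neither holds.
\begin{itemize}
\item If $\Gamma\subseteq\Imconj$, then $\CSP(\Gamma)\APeq\BIS$.
\item If $\Gamma\not\subseteq\Imconj$ and some relation in $\Gamma$ is not a strong delta matroid, then $\CSP(\Gamma)\APeq\SAT$.
\end{itemize}
\end{mainagain}
\begin{proof}
The case $\Gamma\subseteq\Neqconj$ is in Theorem A. Suppose all relations are tame. Given an instance, split each constraint into its factors and make each factor a vertex and each variable an edge. A variable that occurs once is given a second endpoint, a counting vertex with sequence $(1,1)$. Flipped interval relations become counting vertices. The result is a tame network with the same value, so Theorem \ref{thm:net} below gives an FPRAS.

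Now suppose neither condition holds. Then some relation is not basically binary, and the cases in the statement are as follows.
\begin{center}
\begin{tabular}{|l|l|l|}
\hline
$\Gamma\subseteq\Imconj$ & relations in $\Gamma$ & conclusion\\
\hline
yes & any & $\BIS$-equivalent by Theorem A\\
no & not all delta matroids & $\SAT$-equivalent by Theorem A\\
no & delta matroids, not all strong & $\SAT$-equivalent by Lemmas \ref{lem:Q} and \ref{lem:hard}\\
\hline
\end{tabular}
\end{center}
In the last row we use the fact that pinnings are defined by gadgets.
\end{proof}

The next lemma is the core of the hardness proof. Ternary equality is not a delta matroid, but gadgets over $Q$ and $J$ can come arbitrarily close to it.

\begin{lemma}\label{lem:fanout}
There is a constant $C$ with the following property. Given an integer $\kappa\geq C$, we can construct in time polynomial in $\kappa$ a rational $c>0$ and a gadget over $\{Q,J\}$ with three external variables, whose function $F$ satisfies
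\[ F(000)=F(111)=c,\qquad F(z)\leq cC/\kappa\quad\text{for all other }z. \]
\end{lemma}
\begin{proof}
Let $N=\kappa^6$, and let $w=1/(2aN)$ for a rational $a\in[3.05,5]$ to be chosen. Take $N$ copies of $Q$ on disjoint variables. Call these $3N$ variables, together with the three external variables, the \emph{legs}. For each unordered pair of distinct legs $p,q$ introduce a variable $y_{pq}$ with weights $(1,w)$. For each leg $p$ impose
\[ x_p=\sum_{q\neq p}y_{pq}. \]
This is expressed by a chain of copies of $J$ whose internal variables are uniquely determined. For now all variables except the $y_{pq}$ have weights $(1,1)$. Every internal variable occurs twice, and every external variable once.

If $k$ legs have value $1$, the $y$ variables must form a perfect matching of these legs. Their total weight is $(k-1)!!\,w^{k/2}$ for even $k$, and zero for odd $k$. This equals $\E[t^k]$, where $t$ is a normal random variable with mean $0$ and variance $w$. So when $j$ of the external variables are $1$, the gadget has value
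\[ G_j=\E[t^jP(t)^N],\qquad P(t)=1+3t^2+t^3. \]
Each $G_j$ is a polynomial in $w$ of degree at most $3N$ with non-negative coefficients. It can be evaluated exactly in polynomial time by expanding $P^N$. Also $G_0\geq1$.

We need three elementary estimates:
\begin{equation}\label{eq:P}
|P(t)|\leq e^{3.01t^2}\ \ (t\leq\tfrac1{100}),\qquad
|P(t)|\leq e^{4t^2}\ \ (t\in\mathbb R),\qquad
P(\tfrac1{10})>e^{3.05/100}.
\end{equation}
For $t<0$ we have $-|t|^3\leq P(t)\leq1+3t^2$, so $|P(t)|\leq e^{3t^2}$. For $0\leq t\leq1/100$ we have $P(t)\leq1+3.01t^2$. For all $t\geq0$ we have $P(t)\leq1+4t^2+t^4$. Finally, $\ln1.031\geq0.031-0.031^2/2>0.0305$.

The density of $t$ is $\sqrt{aN/\pi}\,e^{-aNt^2}$. Therefore, for $0\leq j\leq3$ and $b\leq a-0.04$,
\begin{equation}\label{eq:gauss}
\E[|t|^je^{bNt^2}]=O(N^{-j/2}).
\end{equation}
Here and below the implied constants are absolute. Write $G_j=A_j+B_j$, where $A_j$ is the contribution of $t\leq1/100$ and $B_j$ is the contribution of $t>1/100$. By \eqref{eq:P} and \eqref{eq:gauss},
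\begin{equation}\label{eq:AB}
|A_j|=O(\kappa^{-3j}),\qquad 0\leq B_j\leq100^{3-j}B_3.
\end{equation}

We now choose $a$. At $a=3.05$, the third estimate in \eqref{eq:P} shows that $P(t)e^{-at^2}$ exceeds a constant greater than $1$ on a fixed interval around $1/10$. So $B_3$, and hence $G_3$, tends to infinity with $\kappa$. At $a=5$, the second estimate and \eqref{eq:gauss} give $G_3=O(\kappa^{-9})$. Consider the values $a=3.05+i/(20N)$ for $0\leq i\leq39N$. From one value to the next, $G_3$ decreases by a factor of at most $(1+1/(60N))^{3N}<2$. So for large $\kappa$, testing all these values finds one with
\[ \kappa^{-3}\leq G_3\leq2\kappa^{-3}. \]
For this $a$ we have $B_3=G_3-A_3=O(\kappa^{-3})$. Then \eqref{eq:AB} gives
\[ G_0=O(1),\qquad G_1=O(\kappa^{-3}),\qquad G_2=O(\kappa^{-3}). \]

Put $\gamma=G_0/(\kappa^3G_3)$, so $\gamma=O(1)$. Give the external variables the weights $(1,\kappa)$, $(1,\kappa)$ and $(1,\gamma\kappa)$. Then $F(000)=F(111)=G_0\geq1$, and every other value is $O(\kappa^2\cdot\kappa^{-3})$. Take $c=G_0$.
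\end{proof}

\begin{lemma}\label{lem:hard}
For every flip $Q^U$ of $Q$ we have $\SAT\APred\CSP(\{Q^U\})$.
\end{lemma}
\begin{proof}
Two of the three coordinates are both in $U$ or both outside $U$. Since $Q(x_1,x_2,1)=\OR(x_1,x_2)$, pinning the remaining coordinate gives $\OR$ or $\NAND$. Lemma \ref{lem:face} with $h=\pm(x_1+x_2-1)$ then gives $\NEQ$. This gives all flips, and in particular $Q$ and $\NAND$. Lemma \ref{lem:face} applied to $Q$ with $h=x_2+x_3-x_1$ gives $J$. So it suffices to reduce counting independent sets to $\CSP(\{Q,J,\NAND\})$.

Let $H$ be a graph with $m$ edges and $I$ independent sets. We may assume it has no isolated vertices. Let $F'=F/c$ be given by Lemma \ref{lem:fanout}, and put $\delta=C/\kappa$. Replace each vertex of degree $d$ by a chain
\[ F'(u_0,z_1,u_1)\,F'(u_1,z_2,u_2)\cdots F'(u_{d-1},z_d,u_d), \]
with one $z$ variable for each incident edge. For each edge of $H$, put a $\NAND$ constraint on its two $z$ variables. Let $Z$ be the value of this instance.

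In a given assignment, call a copy of $F'$ \emph{bad} if its three arguments are not all equal. Satisfying assignments with no bad copy have weight $1$ and correspond to independent sets. Now fix a set $B$ of bad copies. There are at most $6^{|B|}$ choices for their arguments, and these determine all variables in every chain that meets $B$. Each other chain is constant, and the ones with value $1$ form an independent set. So these assignments contribute at most $(6\delta)^{|B|}I$. There are $2m$ copies of $F'$, so
\[ I\leq Z\leq(1+6\delta)^{2m}I. \]
Take $\kappa=\lceil24Cm/\epsilon\rceil$. Then $I\leq Z\leq e^{\epsilon/2}I$, and one oracle call with error parameter $\epsilon/2$ suffices.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tri}]
Tame relations are strong delta matroids. For the factors this is the definition or a direct check, and the property is preserved by products. So by Theorem \ref{thm:main} we need only give an FPRAS when all relations in $\Gamma$ are strong. It is enough to define each of them by a gadget over tame relations. Those of arity at most four are tame already.

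Consider a strong relation $\{x:|x|\in S\}$. Consecutive elements of $S$ differ by at most two, since otherwise some pinning is an equality of arity at least three, which is not a delta matroid. If the differences one and two both occur, then they occur next to each other somewhere, and some pinning is $Q$ or $Q^{\{1,2,3\}}$. So $S$ is an interval or has the form $\{a,a+2,\dots,b\}$. Intervals are tame. The set $\{a,a+2\}$ is defined by the constraint $|x|+y+y=a+2$. A whole parity class is defined by a chain of ternary parity constraints, which are even delta matroids. Every other possibility is exceptional.
\end{proof}

\section{An extension to signatures}

This section proves the following theorem, of which Theorem \ref{thm:lc} is a special case.

\begin{theorem}\label{thm:net}
There is an FPRAS for the value of a tame network, where the rational edge weights and sequences are part of the input.
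\end{theorem}

Define the \emph{label} $\ell_v$ of a vertex to be $d_v$ at a counting vertex, and $d_v\bmod2$ at a relation vertex. Once all labels are fixed, the problem reduces to counting perfect matchings. Edge variables can be strongly correlated, for example along a long cycle. We show that the labels cannot be (Lemmas \ref{lem:couple}--\ref{lem:vartame}), and deduce that they can be sampled by updating two at a time (Lemma \ref{lem:gap}). In these four lemmas all edge weights are positive and $Z>0$.

\begin{lemma}\label{lem:couple}
Take a network on a vertex set $V$ with only counting vertices, where each $f_v$ is a positive log-concave function on $\mathbb Z$. For $s\in\mathbb Z^V$, let $\mu_s$ be the distribution obtained by replacing each factor $f_v(d_v)$ by $f_v(s_v+d_v)$. If $\|s-s'\|_1=1$, there is a coupling of $X\sim\mu_s$ and $X'\sim\mu_{s'}$ in which always
\[ \|(s+d(X))-(s'+d(X'))\|_1=1. \]
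\end{lemma}
\begin{proof}
We use induction on the number of edges. By symmetry, assume $s'_v=s_v+1$. If there is no edge at $v$, then $\mu_s=\mu_{s'}$ and we take $X=X'$.

Otherwise, note that $\mu_{s'}$ is $\mu_s$ reweighted by $f_v(s_v+d_v+1)/f_v(s_v+d_v)$, which is a non-increasing function of $d_v$. Hence $\E\,d_v(X')\leq\E\,d_v(X)$. So some half-edge $h$ at $v$ satisfies $\Pr(X'_h=1)\leq\Pr(X_h=1)$. Couple the values of its edge $e$ so that $X'_h\leq X_h$.

Conditioning on the value of $e$ amounts to deleting $e$ and adding its two literals to the shifts at their endpoints. If $X_e=X'_e$, the new shift vectors still differ by one at $v$. If not, then $X_h=1$ and $X'_h=0$, which cancels the difference at $v$. The other half-edge of $e$ then creates a difference of one at its own endpoint, which may be $v$ again. In both cases the new shift vectors are at distance one, and the induction hypothesis completes the coupling.
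\end{proof}

\begin{lemma}\label{lem:varcount}
In a network with only counting vertices, all real functions $\phi_v$ satisfy
\[ \Var\Big(\sum_v\phi_v(d_v)\Big)\leq2\sum_v\Var\phi_v(d_v). \]
\end{lemma}
\begin{proof}
Remove loops by $0$-subdividing them, and take $\phi=0$ at the new vertices. If $f_v$ has support $[a,b]$, extend it to $\mathbb Z$ by $f_v(a-i)=f_v(a)\eta^i$ and $f_v(b+i)=f_v(b)\eta^i$ for $i>0$. For small $\eta>0$ this is positive and log-concave. Both sides of the inequality are continuous as $\eta\to0$, so we may assume that every $f_v$ is positive. Then $d_v$ takes each value from $0$ to the degree of $v$ with positive probability.

Let $\mathcal H$ be the space of families $\phi=(\phi_v)$ of functions on these ranges with $\E\phi_v(d_v)=0$. Give it the inner product $\langle\phi,\psi\rangle=\sum_v\E[\phi_v(d_v)\psi_v(d_v)]$. Define
\[ (T\phi)_v(k)=\E\Big[\sum_{u\neq v}\phi_u(d_u)\ \Big|\ d_v=k\Big]. \]
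Then $T$ is a self-adjoint operator on $\mathcal H$, and $\Var(\sum_v\phi_v(d_v))=\langle\phi,\phi\rangle+\langle\phi,T\phi\rangle$. It suffices to show that all eigenvalues of $T$ are at most $1$.

For this we use a different norm on $\mathcal H$, namely $\|\phi\|_*=\max_{v,k}|\phi_v(k+1)-\phi_v(k)|$. Fix $v$ and $k$. Apply Lemma \ref{lem:couple} with $f_v$ replaced by $i\mapsto\theta^{|i-k-1|}$ for $0<\theta<1$, with $s=0$, and with $s'$ the unit vector at $v$. In the coupling, $\sum_{u\neq v}|d_u(X)-d_u(X')|\leq1$. So the expectations of $\sum_{u\neq v}\phi_u(d_u)$ under $\mu_s$ and $\mu_{s'}$ differ by at most $\|\phi\|_*$. As $\theta\to0$, these distributions converge to the original distribution conditioned on $d_v=k+1$ and on $d_v=k$ respectively. Hence $\|T\phi\|_*\leq\|\phi\|_*$, and every eigenvalue of $T$ has modulus at most $1$.
\end{proof}

\begin{lemma}\label{lem:vartame}
In a tame network, all real functions $\phi_v$ satisfy
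\[ \Var\Big(\sum_v\phi_v(\ell_v)\Big)\leq2\sum_v\Var\phi_v(\ell_v). \]
\end{lemma}
\begin{proof}
Replace each $R_v$ by its lift. Join the parity coordinate, by an edge with weights $(1,1)$, to a new counting vertex with sequence $(1,1)$. The value of $d$ at the new vertex is $\ell_v$. By Lemma \ref{lem:lift}, every relation vertex now carries an even delta matroid of arity at most five. We must bound the variance of $\sum_v\phi_v(d_v)$, where the sum is over counting vertices only.

Take independent samples $X$ and $Y$, and condition on the edgewise sum $X+Y$. This fixes the set $D$ of edges where they differ, and their common values elsewhere. On $D$ we have $Y=\bar X$, so the edge weights contribute a constant. The conditional law of $X$ on $D$ is therefore proportional to a product of vertex factors. Consider a vertex with $m$ half-edges in $D$.

At a counting vertex, suppose $c$ literals outside $D$ are true. If $i$ literals of $X$ in $D$ are true, the factor is $f_v(c+i)f_v(c+m-i)$. This is log-concave in $i$.

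At a relation vertex, the factor is the indicator of the union of the complementary pairs of a pinning of its relation. There is at least one such pair and the relation is even, so $m\in\{0,2,4\}$. If $m=0$ the factor is constant. If $m=2$ it is $\EQ$ or $\NEQ$. If $m=4$, there are $r\geq2$ pairs by Lemma \ref{lem:four}, and one of them contains the local value of $X$. Choose one of the other $r-1$ pairs uniformly at random, and let $A_v$ be the union of the two pairs. Conditioning on $A_v$ replaces the factor by a constant multiple of the indicator of $A_v$. This set has the form $\{z,z^{\{1,2\}},z^{\{3,4\}},\bar z\}$ after reordering coordinates. So it is a product of two relations, each $\EQ$ or $\NEQ$.

Both $\EQ$ and $\NEQ$ are exact vertices with suitable literals. Thus, given $X+Y$ and all the $A_v$, the law of $X$ on $D$ is that of a network with only counting vertices. This law is invariant under complementation, which exchanges $X$ and $Y$. So under it the random variable
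\[ \psi_v=\phi_v(d_v(X))-\phi_v(d_v(Y)) \]
has mean zero. It is also a function of the number of true literals of $X$ at $v$ in $D$. Apply Lemma \ref{lem:varcount} and average over the conditioning to get $\E(\sum_v\psi_v)^2\leq2\sum_v\E\psi_v^2$. Since $X$ and $Y$ are independent, the left side is $2\Var(\sum_v\phi_v(d_v))$, and $\E\psi_v^2=2\Var\phi_v(d_v)$.
\end{proof}

Conditioning on a label preserves tameness. At a counting vertex it makes the vertex exact. At a relation vertex it replaces $R_v$ by a pinning of $\widehat R_v$, which is an even delta matroid of the same arity as $R_v$.

\begin{lemma}\label{lem:gap}
In a tame network with at least two vertices, every function $g$ of the label vector satisfies
\[ \Var g\leq\sum_{\{u,v\}}\E\Var(g\mid\ell_p:p\neq u,v), \]
where the sum is over unordered pairs of distinct vertices.
\end{lemma}
\begin{proof}
We prove the following by induction on $|U|\geq2$: if the labels outside $U$ are constant, the inequality holds with the sum restricted to pairs in $U$. For $|U|=2$ it is an equality.

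Let $|U|\geq3$. For $v\in U$ put $\phi_v=\E[g\mid\ell_v]$, and put $\sigma=\sum_{v\in U}\Var\phi_v$. By Cauchy--Schwarz and Lemma \ref{lem:vartame},
\[ \sigma=\operatorname{Cov}\Big(g,\sum_{v\in U}\phi_v\Big)\leq\sqrt{2\sigma\Var g}. \]
So $\sigma\leq2\Var g$. The law of total variance now gives
\[ (|U|-2)\Var g\leq\sum_{v\in U}\E\Var(g\mid\ell_v). \]
Apply the induction hypothesis to each conditional variance on the right. Each pair in $U$ then appears exactly $|U|-2$ times.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:net}]
If some $f_v$ is identically zero or some $R_v$ is empty, return zero. Networks without edges are trivial. Otherwise replace every zero edge weight by $\eta$, and $\eta$-subdivide every edge. By Lemma \ref{lem:perturb} it suffices to approximate the value $Z$ of the resulting tame network, for an $\eta>0$ with polynomially many bits. The literals at the original vertices can now be chosen independently, so we can write down an assignment of positive weight. Let $n\geq2$ be the number of vertices and $\Delta$ the maximum degree.

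Let $W(\ell)$ be the total weight of assignments with label vector $\ell$, and let $\pi=W/Z$. Fixing all labels makes every counting vertex exact, apart from the known factor $f_v(\ell_v)$. It turns every relation into an even delta matroid of arity at most four. If one of these is empty then $W(\ell)=0$. Otherwise Lemmas \ref{lem:four} and \ref{lem:exact} apply. So there is an FPRAS for $W$.

Consider the Markov chain on the support of $\pi$ that picks a pair $\{u,v\}$ uniformly and resamples $(\ell_u,\ell_v)$ from $\pi$ given the other labels. Its transition operator is an average of orthogonal projections in $L^2(\pi)$, so it is reversible and positive semidefinite. By Lemma \ref{lem:gap} its spectral gap is at least $1/\binom n2$. From any state $\ell$, it is therefore within total variation distance $\delta$ of $\pi$ after $\tau=O(n^2\log(1/(\delta\pi(\ell))))$ steps. Here $\log(1/\pi(\ell))$ is polynomial in the size of the network.

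A step needs at most $(\Delta+1)^2$ values of $W$. Estimate each of them within a factor $e^{\pm\delta/\tau}$, with total failure probability at most $\delta/\tau$. The simulated step is then within total variation distance $O(\delta/\tau)$ of the true step. So we can sample within distance $O(\delta)$ of $\pi$, in time polynomial in the input size and $1/\delta$. The same is true after fixing any set of labels, provided we have a starting state of positive probability.

We finish by self-reduction, as in \cite{jvv}. Process the vertices in turn. At $v$, draw samples conditioned on the labels fixed so far, and let $\ell^*_v$ be the most frequent label of $v$. With high probability its conditional probability $p_v$ is at least $1/(2\Delta+2)$. Polynomially many further samples then estimate $p_v$ within a factor $e^{\pm\epsilon/(2n)}$. Fix $\ell_v=\ell_v^*$, and use a sample with this label as the next starting state. At the end
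\[ Z=W(\ell^*)\Big/\prod_vp_v, \]
and we estimate $W(\ell^*)$ within a factor $e^{\pm\epsilon/2}$. Polynomial sample sizes and an inverse polynomial $\delta$ make the total failure probability less than $1/4$.
\end{proof}

\section{The remaining cases}\label{sec:rest}

Every language not covered by Theorem \ref{thm:main} consists of strong delta matroids. For such a language $\Gamma$, replace each constraint by its lift, using a new variable of degree one for the parity coordinate. This preserves the value, so
\[ \CSP(\Gamma)\APred\CSP(\{\widehat R:R\in\Gamma\}). \]
By Lemma \ref{lem:lift} the language on the right consists of even delta matroids. Hence the trichotomy of Theorem \ref{thm:tri} holds for all finite languages if and only if $\CSP(\Gamma)$ has an FPRAS for every finite set $\Gamma$ of even delta matroids. We do not know whether this is so. Our algorithm uses the bound on the arity in Lemmas \ref{lem:four} and \ref{lem:vartame}.

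\end{document}
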